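\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{open}{Open Problem}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\cS{{\mathcal S}}
\def\cP{{\mathcal P}}
\def\cF{{\mathcal F}}
\def\e{\varepsilon}
\def\Fb{\overline F}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}

\begin{document}
\title{The sharp modulus of continuity of the boundary layer tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the boundary layer tail of a fully nonlinear periodic elliptic equation with periodic Dirichlet data depends on the normal of the half-space. For data in $C^{0,\beta}$, $0<\beta<1$, we prove that whenever the tail is continuous it has the modulus $(r\log\frac1r)^{\beta/2}$, in every dimension and for every ellipticity ratio. This modulus is optimal, logarithm included, already for the Pucci operator. The previous bound, due to Feldman and Kim, was $r^{\alpha\beta/d}$ with a small $\alpha$ depending on the ellipticity. We also find the optimal rate of convergence to the directional limits at a rational normal. Finally we show that in two dimensions the tail is generically discontinuous at every rational direction, for homogeneous and for inhomogeneous operators, which answers a question of Feldman and Kim. In higher dimensions we prove this for inhomogeneous operators near the linear ones.
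\end{abstract}

\maketitle

\section{Introduction}

Consider the Dirichlet problem with oscillating operator and data,
\begin{equation}\label{e.eps}
\left\{
\begin{array}{lll}
F(D^2u^\e,\tfrac x\e)=0&\hbox{in}&U\vspace{1mm}\\
u^\e=\psi(\tfrac x\e)&\hbox{on}&\partial U,
\end{array}\right.
\end{equation}
in a bounded uniformly convex domain $U\subset\R^d$, $d\ge2$. Here $\psi$ and $F(M,\cdot)$ are $\Z^d$-periodic, and $F$ is uniformly elliptic and positively $1$-homogeneous in $M$. Feldman \cite{Fe} proved that $u^\e$ converges to the solution of $\Fb(D^2\overline u)=0$ with boundary values $\mu(\nu_x)$, where $\Fb$ is the homogenized operator and $\nu_x$ is the inner normal. The function $\mu$ comes from the cell problem
\begin{equation}\label{e.cell}
\left\{
\begin{array}{lll}
F(D^2v_\nu,y)=0&\hbox{in}&P_\nu:=\{y\cdot\nu>0\}\vspace{1mm}\\
v_\nu=\psi&\hbox{on}&\partial P_\nu .
\end{array}\right.
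\end{equation}
If $\nu\in S^{d-1}\setminus\R\Z^d$ is an \emph{irrational} direction, the bounded solution $v_\nu$ converges uniformly, as $y\cdot\nu\to\infty$, to a constant $\mu(\nu)=\mu(\nu,\psi,F)$, the \emph{boundary layer tail}.

Feldman and Kim \cite{FK} described $\mu$ near a rational direction by a second, two-dimensional, cell problem. For an orthonormal pair $(\eta,n)$ define an operator on symmetric $2\times2$ matrices by
\begin{equation}\label{e.G}
G_{n,\eta}(N):=\Fb\big(N_{11}\,\eta\otimes\eta+N_{12}(\eta\otimes n+n\otimes\eta)+N_{22}\,n\otimes n\big).
\end{equation}
If $G$ is uniformly elliptic, $G(0)=0$, and $g$ is continuous and periodic on $\R$, let $T_G(g)$ be the limit as $z_2\to\infty$ of the bounded solution of
\begin{equation}\label{e.W}
G(D^2W)=0\ \hbox{ in }\R^2_+,\qquad W(\cdot,0)=g .
\end{equation}
Let $\xi\in\Z^d$ be irreducible, that is, with coprime entries, and put $\hat\xi=\xi/|\xi|$. The solution with data $\psi$ in the half-space $\{\xi\cdot y>s\}$ has a tail $m_\xi(s)$, which is $1$-periodic in $s$. For a unit vector $\eta\perp\xi$ set
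$$L_\xi(\eta):=T_{G_{\hat\xi,\eta}}(m_\xi).$$
It is shown in \cite{FK} that $L_\xi(\eta)$ is the limit of $\mu(\nu)$ as $\theta\downarrow0$ along
\begin{equation}\label{e.nu}
\nu=(\cos\theta)\hat\xi-(\sin\theta)\eta .
\end{equation}
If $\Fb$ is rotation invariant then $G_{\hat\xi,\eta}$ does not depend on $\eta$, and if $\Fb$ is linear then $L_\xi(\eta)$ is the mean of $m_\xi$. In both cases every $L_\xi$ is constant, and \cite[Theorem 1.2]{FK} gives $\mu\in C^{0,\alpha\beta/d}$ for $\psi\in C^{0,\beta}$, with some $\alpha\in(0,1)$ depending on the ellipticity. On the other hand \cite[Theorem 1.3]{FK} shows that $\mu$ is generically discontinuous if $d\ge3$ and $F$ does not depend on $y$. That paper asks whether the same holds for $d=2$, and for inhomogeneous $F$. We determine the exact modulus in the first theorem, and take up the question left by the second.

\subsection{Main Results}
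Throughout, $F$ is $\Z^d$-periodic in $y$ and satisfies, for some $\Lambda\ge1$ and $K<\infty$,
\begin{enumerate}[(i)]
\item $\Tr N\le F(M,y)-F(M+N,y)\le\Lambda\Tr N$ for $N\ge0$;
\item $|F(M,y)-F(M,y')|\le K|M||y-y'|$;
\item $F(tM,y)=tF(M,y)$ for $t>0$.
\end{enumerate}
These are the assumptions of \cite{FK}; in particular $F$ need not be convex. We write $[\,\cdot\,]_\beta$ for the H\"older seminorm and use the increasing function
$$\rho(r):=r\log(2+\tfrac1r).$$

\begin{thm}\label{t.cont}
Let $d\ge2$, $\beta\in(0,1)$ and $\psi\in C^{0,\beta}(\T^d)$. There is $C=C(d,\Lambda,\beta)$ with the following properties.
\begin{enumerate}[(a)]
\item If $\xi$ is irreducible and $\nu$ is an irrational direction of the form \eqref{e.nu}, $0<\theta<\pi$, then
$$|\mu(\nu)-L_\xi(\eta)|\le C[\psi]_\beta\,\rho(|\xi|\theta)^\beta .$$
\item Suppose that every $L_\xi$ is constant. Then for all irrational $\nu,\nu'$,
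$$|\mu(\nu)-\mu(\nu')|\le C[\psi]_\beta\,\rho(|\nu-\nu'|)^{\beta/2}.$$
\end{enumerate}
\end{thm}

By (a), the hypothesis of (b) holds as soon as $\mu$ has a continuous extension to $S^{d-1}$. So (b) covers every case in which a modulus exists, and in particular rotation invariant or linear $\Fb$. Neither estimate can be improved.

\begin{thm}\label{t.sharp}
Let $d\ge2$, $\beta\in(0,1)$, $\Lambda>1$, and let $F=-\cP^+$, where $\cP^+$ is the Pucci maximal operator with constants $1,\Lambda$. There are $\psi\in C^{0,\beta}(\T^d)$, $c>0$, irreducible vectors $\xi_n$, and irrational directions $\nu_n$ at angle $\theta_n$ from $\xi_n$, with $|\xi_n|\theta_n\to0$, such that the continuous extension of $\mu$ satisfies
$$\mu(\hat\xi_n)-\mu(\nu_n)\ge c\,\rho(\theta_n)^{\beta/2}+c\,\rho(|\xi_n|\theta_n)^\beta .$$
\end{thm}

The logarithm is a nonlinear effect. A large fast oscillation of the data decays exponentially, and until it has decayed it linearizes the equation seen by a small slow oscillation. The slow oscillation is therefore averaged by a linear operator or by a nonlinear one, according as its wavelength is below or above the logarithm of the ratio of the two amplitudes.

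To state the result on discontinuity, let $\cF_d$ be the set of operators satisfying (i)--(iii) for some $\Lambda$ and $K$. The distance between $F$ and $F'$ is the Lipschitz norm of $F-F'$ on $\{|M|\le1\}\times\T^d$. This is a complete metric space. Its closed subspace $\cF_d^{\rm hom}$ of operators independent of $y$ is the space used in \cite{FK}, with the same topology.

\begin{thm}\label{t.disc}
Let $\mathcal U$ be one of the following:
\begin{enumerate}[(a)]
\item $\cF_2$ or $\cF_2^{\rm hom}$, if $d=2$;
\item a certain open subset of $\cF_d$ containing all the linear operators, if $d\ge3$.
\end{enumerate}
For a residual set of $(\psi,F)\in C(\T^d)\times\mathcal U$, the function $\mu(\cdot,\psi,F)$ has no limit at any rational direction.
\end{thm}

Part (a) settles both questions of \cite{FK} in the plane. Part (b) is only a partial answer for inhomogeneous operators in higher dimensions, and we do not resolve the following.

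\begin{open}
For $d\ge3$, can one take $\mathcal U=\cF_d$ in Theorem \ref{t.disc}?
\end{open}

\subsection{Literature}
The multi-scale structure near rational directions was found by Choi, Kim and Lee \cite{CKL,CK} for the Neumann problem and made quantitative in \cite{FK}, which is the work closest to ours. Choi and Kim \cite{CK2} later obtained the exponent $\frac1{5d}$ for oblique problems with rotation invariant $\Fb$. Feldman and Zhang \cite{FZ} treated equations in divergence form, and gave a nonlinear example of discontinuity for $d\ge3$.

Much more is known for linear equations. After the work of G\'erard-Varet and Masmoudi \cite{GM} and Armstrong, Kuusi, Mourrat and Prange \cite{AKMP}, Shen and Zhuge \cite{SZ} proved that the tail of a system in divergence form with smooth coefficients lies in $W^{1,p}$ for all $p<\infty$. They also observed that it is smooth for such equations in non-divergence form. These results use a representation formula with no nonlinear counterpart, and Theorem \ref{t.sharp} shows that they fail for nonlinear equations with H\"older data. For the nonlinear Dirichlet problem we know of no earlier improvement of the exponent $\alpha\beta/d$.

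One ingredient of our proof is a homogenization rate whose exponent does not depend on $\Lambda$ (Proposition \ref{p.hom}). It uses frozen correctors and their Lipschitz dependence on the Hessian, as does the recent work of Jin, Li, Tran and Tu \cite{JLTT} on the Monge--Amp\`ere equation. We combine this with a planar Alexandrov argument on a unit grid, in the spirit of the discrete maximum principle of Kuo and Trudinger \cite{KT}. For rates for Isaacs equations under a Cordes condition, and further references, see Sprekeler and Tran \cite{ST}.

\subsection{Outline of the Paper}
Section \ref{s.pre} collects the tools. In Section \ref{s.hom} we homogenize half-space problems whose data depend on one variable. In Section \ref{s.rat} we reduce \eqref{e.cell} to such a problem and prove Theorem \ref{t.cont}(a). Part (b) is proved in Section \ref{s.cont}, Theorem \ref{t.sharp} in Section \ref{s.sharp}, and Theorem \ref{t.disc} in Section \ref{s.disc}.

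\section{Preliminaries}\label{s.pre}

\subsection{Notation}
Unless stated otherwise, $C$ and $c$ are positive constants depending only on $d,\Lambda,\beta$. Solutions are viscosity solutions, and solutions in half-spaces are bounded. Until the end of Section \ref{s.cont} we normalize $[\psi]_\beta=1$, so that $\osc\psi\le C$. We write $\Pi_{\nu^\perp}$ for the orthogonal projection onto $\nu^\perp$.

\subsection{Uniformly elliptic equations in half-spaces}
Let $\cP^\pm$ be the Pucci operators with constants $1,\Lambda$, and let $\cS$ be the class of continuous $w$ with $\cP^-(D^2w)\le0\le\cP^+(D^2w)$. If $F(D^2u,y)\le f_1$ and $F(D^2v,y)\ge f_2$ with constants $f_1,f_2$, then $\cP^+(D^2(u-v))\ge f_2-f_1$. In particular solutions of $F=0$, and their differences, belong to $\cS$. For this and the solvability of half-space problems see \cite{Fe} and \cite[Section 2]{FK}.

We use the weak Harnack inequality, the strong maximum principle, and the Krylov--Safonov estimate \cite[Chapter 4]{CC}: if $\cP^-(D^2w)\le f$ and $\cP^+(D^2w)\ge-f$ in $B_R$, with $f\geq 0$ constant, then
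\begin{equation}\label{e.KS}
\osc_{B_r}w\le C(r/R)^\alpha\osc_{B_R}w+CR^2f\quad\hbox{for }r\le R,\qquad\alpha=\alpha(d,\Lambda)\in(0,1).
\end{equation}
The next two lemmas are variants of estimates in \cite[Sections 2 and 3]{FK}.

\begin{lem}\label{l.bar}
Let $\Omega\subset y_0+P_\nu$ be open, and let $w\in C(\overline\Omega)$ be bounded with $\cP^+(D^2w)\ge0$ in $\Omega$. If $w\le A+B|y-y_0|^\beta$ on $\partial\Omega$, with $B\ge0$, then $w\le A+CB|y-y_0|^\beta$ in $\Omega$.
\end{lem}
\begin{proof}
Take $y_0=0$. We have $\cP^+(D^2|y|^\beta)\le C(y\cdot\nu)^{\beta-2}$ and $\cP^+(D^2(y\cdot\nu)^\beta)=-\beta(1-\beta)(y\cdot\nu)^{\beta-2}$. Hence $|y|^\beta+C(y\cdot\nu)^\beta$ is a strict supersolution which tends to infinity. This proves the lemma for $B>0$, and $B=0$ follows as a limit.
\end{proof}

Let $v_{\nu,x}$ solve $F(D^2v,y)=0$ in $x+P_\nu$ with data $\psi$. Then
\begin{equation}\label{e.shift}
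v_{\nu,x+z}(y+z)=v_{\nu,x}(y)\ \hbox{ for }z\in\Z^d,\qquad v_{\nu,x}=v_\nu\ \hbox{ for }x\in\nu^\perp .
\end{equation}
Lemma \ref{l.bar} gives $|v_{\nu,x}(y)-\psi(y)|\le C((y-x)\cdot\nu)^\beta$. On the boundary of $(x+P_\nu)\cap(x'+P_{\nu'})$ one of the heights $(y-x)\cdot\nu$, $(y-x')\cdot\nu'$ vanishes, and the other is at most $|(x-x')\cdot\nu|+|\nu-\nu'||y-x'|$. A second application of the lemma gives, in this intersection,
\begin{equation}\label{e.tilt}
|v_{\nu,x}(y)-v_{\nu',x'}(y)|\le C|(x-x')\cdot\nu|^\beta+C\big(|\nu-\nu'||y-x'|\big)^\beta .
\end{equation}

\begin{lem}\label{l.osc}
Let $w\in\cS$ be bounded in $P_\nu$. Suppose that whenever $y\cdot\nu=y'\cdot\nu>L$ there is $y''$ with $|y''-y'|\le L$ and $|w(y)-w(y'')|\le\kappa$. Then
$$\osc_{y\cdot\nu\ge R}w\le Ce^{-cR/L}\osc w+2\kappa .$$
\end{lem}
\begin{proof}
By the maximum principle $o(t):=\osc_{y\cdot\nu\ge t}w$ equals the oscillation on $\{y\cdot\nu=t\}$. For $C_0$ large and $y,y'$ at height $t+C_0L$, \eqref{e.KS} gives $|w(y'')-w(y')|\le\frac12o(t)$. Thus $o(t+C_0L)\le\frac12o(t)+\kappa$, and we iterate.
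\end{proof}

In particular $T_G(g)$ is attained at an exponential rate. The vectors $\xi_je_i-\xi_ie_j$ span $\xi^\perp$, so $\Z^d\cap\xi^\perp$ is $C|\xi|$-dense in $\xi^\perp$, and the lemma also gives
\begin{equation}\label{e.rat}
|v_{\hat\xi,x}(y)-m_\xi(\xi\cdot x)|\le C\exp\big(-c\,(y-x)\cdot\hat\xi/|\xi|\big).
\end{equation}

\subsection{Correctors and large-scale regularity}
For each symmetric $M$ there are a unique constant $\Fb(M)$ and a unique periodic $\chi_M$ with
$$F(M+D^2\chi_M,y)=\Fb(M),\qquad\chi_M(0)=0,$$
and $\Fb$ satisfies (i) and (iii); see \cite{Ev}. Apply \eqref{e.KS} to $\chi_M-\chi_{M'}$ with $f=C|M-M'|$, $r=\sqrt d$ and $R$ a large constant. By periodicity the first term on the right can be absorbed, so
\begin{equation}\label{e.chi}
\|\chi_M-\chi_{M'}\|_\infty\le C|M-M'| .
\end{equation}

We also need a large-scale Lipschitz estimate. It is of a well-known type, see \cite{AL,MS}. The proof is the iteration of \cite[Section 5.3]{CC} with lattice translations.

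\begin{lem}\label{l.lip}
If $F(D^2v,y)=0$ in a ball $B_R$ and $1\le r\le R$, then $\osc_{B_r}v\le C\frac rR\osc_{B_R}v$.
\end{lem}
\begin{proof}
We may assume that $\osc_{B_R}v=1$, that $r/R$ is small, and that $\alpha$ in \eqref{e.KS} is irrational. Fix $i$. For $s=1,2,4,\dots$ the function $w_s=v(\cdot+se_i)-v$ is in $\cS$. Suppose that $|w_s|\le C(s/R)^\gamma$ in $B_{cR}$ for all $s\le cR$, as is the case for $\gamma=0$. By \eqref{e.KS}, after decreasing $c$,
$$|w_{2s}-2w_s|=|w_s(\cdot+se_i)-w_s|\le C(s/R)^{\gamma+\alpha}\quad\hbox{in }B_{cR}.$$
Divide by $2s$ and sum over the dyadic scales between $s$ and $cR$. This gives the hypothesis with $\min\{1,\gamma+\alpha\}$ in place of $\gamma$. After finitely many steps $|w_1|\le C/R$ in $B_{cR}$. Moving points by unit steps we get
$$\osc_{B_r}v\le\osc_{B_{\sqrt d}}v+Cr/R\quad\hbox{for }1\le r\le cR .$$
For a large constant $r_0$, \eqref{e.KS} gives $\osc_{B_{\sqrt d}}v\le\frac12\osc_{B_{r_0}}v$. Hence $\osc_{B_{\sqrt d}}v\le C/R$, and the lemma follows.
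\end{proof}

\subsection{Estimates in the plane}
Let $G$ be an operator on symmetric $2\times2$ matrices which satisfies (i) and $G(0)=0$. By Nirenberg's theorem (\cite{Ni}, see \cite[Section 2.3]{FK}), solutions of $G(D^2W)=0$ in $B_1$ satisfy
\begin{equation}\label{e.Nir}
\|D^2W\|_{C^{0,\alpha}(B_{3/4})}\le C\osc_{B_1}W
\end{equation}
for some $\alpha(\Lambda)>0$. This exponent is small, but on average $D^2W$ behaves like a Lipschitz function. Put
$$\omega(z):=\osc_{B_{20}(z)}D^2W .$$

\begin{lem}\label{l.W32}
If $G(D^2W)=0$ in a disc $B_t$ with $t\ge t_0:=1000$, then
$$\sum_{j\in\Z^2\cap B_{t/2}}\omega(j)^2\le Ct^{-4}\big(\osc_{B_t}W\big)^2 .$$
\end{lem}
\begin{proof}
A difference quotient $w$ of $W$ is $C^2$ and solves a linear uniformly elliptic equation $a_{ij}\partial_{ij}w=0$ with measurable coefficients. In the plane this implies $|D^2w|^2\le-C\det D^2w$. For a cutoff $\zeta$ we have $\int\zeta^2\det D^2w=-\int\zeta\,D\zeta\cdot(\operatorname{cof}D^2w)Dw$, and so $\|\zeta D^2w\|_{L^2}\le C\||D\zeta||Dw|\|_{L^2}$. With \eqref{e.Nir} this gives
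$$\|D^3W\|_{L^2(B_{3t/5})}\le Ct^{-2}\osc_{B_t}W .$$
Next, such linear equations have an interior gradient estimate in the plane \cite[Theorem 12.4]{GT}. Apply it to $w-l$ with $l$ affine, pass to the limit, and use the embedding $H^2\subset L^\infty$:
$$\osc_{B_{20}(j)}D\partial_kW\le C\inf_l\|\partial_kW-l\|_{L^\infty(B_{40}(j))}\le C\|D^3W\|_{L^2(B_{40}(j))}.$$
Now square and sum over $j$.
\end{proof}

\section{Homogenization in Half-spaces with One-dimensional Data}\label{s.hom}

Fix an orthonormal pair $(\tau,\nu)$ and let $\pi y=(y\cdot\tau,y\cdot\nu)\in\R^2$. For data $g(\e\,\cdot)$ the next proposition gives the rate $\e^\beta$, where the corresponding result in \cite{FK} has $\e^{\alpha\beta}$.

\begin{prop}\label{p.hom}
Let $g\in C^{0,\beta}(\R)$ be bounded. Let $u$ solve $F(D^2u,y)=0$ in $P_\nu$ with data $g(y\cdot\tau)$, and let $W$ solve \eqref{e.W} with $G=G_{\nu,\tau}$. Then
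$$\sup_{P_\nu}|u-W\circ\pi|\le C[g]_\beta .$$
\end{prop}

\begin{proof}
Assume $[g]_\beta=1$ and put $\overline u=W\circ\pi$. By Lemma \ref{l.bar} and \eqref{e.Nir},
\begin{equation}\label{e.Wb}
|u-\overline u|\le C(y\cdot\nu)^\beta,\qquad\osc_{B_{z_2}(z)}W\le Cz_2^\beta,\qquad|D^2W(z)|\le Cz_2^{\beta-2}.
\end{equation}
At heights at least $1$ define the bounded and uniformly continuous functions
$$f(y):=u(y)-\overline u(y)-\chi_{D^2\overline u(y)}(y),\qquad E(z):=\sup_{\pi y=z}f(y).$$
We prove $E\le C$. The same argument bounds $-f$ from above, since $\cS=-\cS$, and the proposition then follows from \eqref{e.chi} and \eqref{e.Wb}.

\medskip
\emph{Step 1: many contact points.} We have $E\le C_0$ for $1\le z_2\le t_0$. For a large constant $K_0$ and any $\kappa>0$ let
$$\Phi(s)=C_0+K_0(1-s^{\beta-1})+\kappa s .$$
It suffices to show that $E(z)\le\Phi(z_2)$. Suppose instead that $A:=\sup(E(z)-\Phi(z_2))>0$. There is $c_0>0$ such that, with $\sigma=\sigma(t):=c_0K_0t^{\beta-3}$,
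$$\Phi(s)\le\Phi(t)+\Phi'(t)(s-t)-2\Lambda\sigma(s-t)^2\quad\hbox{for }|s-t|\le t/2 .$$
The heights at which $E>\Phi$ exceed $t_0$ and are bounded above, because $\kappa>0$. So we can choose $z^*=(z_1^*,t)$ with $t\ge t_0$ and $E(z^*)-\Phi(t)>A-\sigma t^2/32$. The polynomial
$$b(z)=A+\Phi(t)+\Phi'(t)(z_2-t)+\sigma(z_1-z_1^*)^2-\Lambda\sigma(z_2-t)^2$$
satisfies $\cP^+(D^2b)=0$, and
$$E-b\le-\sigma|z-z^*|^2\ \hbox{ in }\overline B_{t/2}(z^*),\qquad(E-b)(z^*)>-\sigma t^2/32 .$$
Consequently, for every $p\in\R^2$ with $|p|\le\sigma t/8$, there is an affine function $l_p$ of slope $p$ which lies above $E-b$ in $\overline B_{t/2}(z^*)$ and touches it at a point $z_p\in B_{t/4}(z^*)$.

\medskip
\emph{Step 2: nearby contact points have nearby slopes.} We claim that
\begin{equation}\label{e.slopes}
|p-p'|\le C\omega(j)\quad\hbox{if }z_p,z_{p'}\in B_1(j),\ j\in\Z^2 .
\end{equation}
Let $p\neq p'$. Given $\e>0$, pick $y^0$ with $\pi y^0=z_p$ and $f(y^0)>E(z_p)-\e$. Let $P$ be the second order Taylor polynomial of $\overline u$ at $y^0$ and let $M=D^2P$. Since $\Fb(M)=0$, the function $P+\chi_M$ is an exact solution of $F=0$. Thus $w=u-P-\chi_M\in\cS$. By Taylor's formula and \eqref{e.chi}, $|w-f|\le C_1\omega(j)$ in $B_{10}(y^0)$. Therefore
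$$Y:=(b+l_p)\circ\pi-w+C_1\omega(j)$$
satisfies, in $B_{10}(y^0)$,
$$\cP^-(D^2Y)\le0,\qquad Y\ge(b+l_p-E)\circ\pi\ge(l_p-l_{p'})_+\circ\pi,\qquad Y(y^0)\le2C_1\omega(j)+\e .$$
Since $l_p(z_{p'})\ge l_{p'}(z_{p'})$, we have $l_p-l_{p'}\ge|p-p'|$ on the unit disc centered at $z_{p'}+2\frac{p-p'}{|p-p'|}$. So $Y\ge|p-p'|$ on a unit ball contained in $B_5(y^0)$. The weak Harnack inequality gives $|p-p'|\le CY(y^0)$, and \eqref{e.slopes} follows as $\e\to0$.

\medskip
\emph{Step 3: conclusion.} By \eqref{e.slopes}, the disc $\{|p|\le\sigma t/8\}$ is covered by sets of diameter at most $C\omega(j)$, $j\in\Z^2\cap B_{t/2}(z^*)$. Comparing areas, and using Lemma \ref{l.W32} and \eqref{e.Wb},
$$c_0^2K_0^2t^{2\beta-4}=\sigma^2t^2\le C\sum_j\omega(j)^2\le Ct^{2\beta-4}.$$
This is a contradiction if $K_0=K_0(d,\Lambda,\beta)$ is large.
\end{proof}

The tail is also Lipschitz with respect to the operator, with no logarithmic loss.

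\begin{lem}\label{l.GG}
Let $G,G'$ satisfy (i), $G(0)=0$ and $|G(N)-G'(N)|\le\gamma|N|$. If $g$ is $1$-periodic then $|T_G(g)-T_{G'}(g)|\le C\gamma[g]_\beta$.
\end{lem}
\begin{proof}
Let $[g]_\beta=1$ and let $W$ solve \eqref{e.W}. By Lemmas \ref{l.bar}, \ref{l.osc} and \eqref{e.Nir}, $|D^2W|\le Cf(z_2)$ with $f(s)=s^{\beta-2}e^{-cs}$. The function $\Phi(t)=\int_0^\infty\min\{s,t\}f(s)\,ds$ is bounded, $\Phi(0)=0$ and $\Phi''=-f$. Hence $W\pm C\gamma\Phi(z_2)$ are a supersolution and a subsolution for $G'$ with data $g$.
\end{proof}

\section{Asymptotics near Rational Directions}\label{s.rat}

Let $\xi$ be irreducible and $q=|\xi|$. For an irrational $\nu$ as in \eqref{e.nu}, with $\theta\le\frac12$, write
$$\Pi_{\nu^\perp}\xi=a\tau,\qquad a=q\sin\theta,\qquad\tau=(\sin\theta)\hat\xi+(\cos\theta)\eta .$$
For $x\in\nu^\perp$, the ball $B_{R/2}(x+R\nu)$ lies in $\{(y-x)\cdot\hat\xi\ge R/4\}$. Thus \eqref{e.tilt} and \eqref{e.rat} give, as in \cite{FK},
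\begin{equation}\label{e.m}
|v_\nu-m_\xi(\xi\cdot x)|\le C(R\theta)^\beta+Ce^{-cR/q}\quad\hbox{in }B_{R/2}(x+R\nu).
\end{equation}
The error $(R\theta)^\beta$ is too large for Theorem \ref{t.cont}(b). We show that the trace of $v_\nu$ at height $R$ is much closer to some other function of $\xi\cdot x$, and that this function is stable in $\nu$.

\begin{lem}\label{l.trace}
There is $C_0$ such that the following holds for $R\ge C_0q$. Put $\e_\nu=a^\beta+e^{-cR/q}$. To each $\nu$ as above one can assign a $1$-periodic function $g_\nu$, depending on $R$, with $[g_\nu]_\beta\le Cq^{-\beta}$ and
\begin{align}
|\mu(\nu)-T_{G_{\nu,\tau}}(g_\nu)|&\le C\e_\nu,\label{e.t1}\\
\|g_\nu-m_\xi\|_\infty&\le C\e_\nu+C(R\theta)^\beta,\label{e.t2}\\
\|g_\nu-g_{\nu'}\|_\infty&\le C\e_\nu+C\e_{\nu'}+C(R|\nu-\nu'|)^\beta\quad\hbox{if }R|\nu-\nu'|\le q.\label{e.t3}
\end{align}
\end{lem}

\begin{proof}
Suppose $R|\nu-\nu'|\le q$. Let $x\in\nu^\perp$, $x'\in(\nu')^\perp$ and $\sigma=\dist(\xi\cdot(x'-x),\Z)$. Recall that $\xi\cdot\Z^d=\Z$ and that $\Z^d\cap\xi^\perp$ is $Cq$-dense in $\xi^\perp$. So there is $z\in\Z^d$ such that $p=x'-x-z$ satisfies
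$$|p\cdot\xi|=\sigma,\qquad|p|\le Cq,\qquad\hbox{and hence}\quad|p\cdot\nu|\le\sigma/q+Ca .$$
Put $y=x'+R\nu'$. Then $y-z=x+R\nu+p+R(\nu'-\nu)$ lies in $B_{C_1q}(x+R\nu)$ for some $C_1(d)\geq 1$. We take $C_0=2C_1$. By \eqref{e.m} and Lemma \ref{l.lip},
$$|v_\nu(y-z)-v_\nu(x+R\nu)|\le C\frac qR\big[(R\theta)^\beta+e^{-cR/q}\big]\le C\e_\nu .$$
By \eqref{e.shift}, $v_\nu(y-z)=v_{\nu,x+z}(y)$, and \eqref{e.tilt} compares this with $v_{\nu',x'}(y)=v_{\nu'}(y)$. We obtain
\begin{equation}\label{e.two}
|v_\nu(x+R\nu)-v_{\nu'}(x'+R\nu')|\le C_2(\sigma/q)^\beta+C\e_\nu+C(R|\nu-\nu'|)^\beta .
\end{equation}
Now define
$$g_\nu(s):=\inf_{x\in\nu^\perp}\big\{v_\nu(x+R\nu)+C_2q^{-\beta}\dist(s-\xi\cdot x,\Z)^\beta\big\}.$$
This function is $1$-periodic and $[g_\nu]_\beta\le C_2q^{-\beta}$. By \eqref{e.two} with $\nu'=\nu$,
\begin{equation}\label{e.tr}
|v_\nu(x+R\nu)-g_\nu(\xi\cdot x)|\le C\e_\nu\quad\hbox{for }x\in\nu^\perp .
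\end{equation}
On $\nu^\perp$ we have $\xi\cdot x=a\,x\cdot\tau$, which takes every real value. Thus \eqref{e.t2} and \eqref{e.t3} follow from \eqref{e.m}, \eqref{e.two} and \eqref{e.tr}.

Finally apply Proposition \ref{p.hom} to the data $g_\nu(a\,\cdot)$ and the operator $F(M,y+R\nu)$, whose homogenized operator is $\Fb$. The error is at most $Ca^\beta q^{-\beta}$. By homogeneity $T_{G_{\nu,\tau}}(g_\nu(a\,\cdot))=T_{G_{\nu,\tau}}(g_\nu)$. Together with \eqref{e.tr} and comparison, this gives \eqref{e.t1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.cont}(a)]
Both $\mu$ and $L_\xi$ lie between $\min\psi$ and $\max\psi$, so we may assume $q\theta\le\frac12$. Take $R=Cq\log(2+\frac1{q\theta})$ with $C$ large, so that $\e_\nu\le C(q\theta)^\beta$ and $R\theta=C\rho(q\theta)$. We have $|G_{\nu,\tau}(N)-G_{\hat\xi,\eta}(N)|\le C\theta|N|$. By \eqref{e.t1}, Lemma \ref{l.GG} and \eqref{e.t2},
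$$|\mu(\nu)-L_\xi(\eta)|\le C(q\theta)^\beta+C\theta+C\rho(q\theta)^\beta\le C\rho(q\theta)^\beta .\qedhere$$
\end{proof}

\section{Continuity of $\mu$}\label{s.cont}

The factor $\frac1d$ in \cite{FK} comes from approximating every direction by a rational one. We use a dichotomy instead: either $\nu$ is very close to a rational direction, or $\nu^\perp$ fills the torus quickly. It is supplied by the transference theorem \cite{Ba}: \emph{the covering radius of a lattice in $\R^d$, multiplied by the length of the shortest nonzero vector of the dual lattice, is at most $C(d)$.}

\begin{proof}[Proof of Theorem \ref{t.cont}(b)]
We may assume that $\delta=|\nu-\nu'|$ is positive and small. Put
$$\ell=\log\tfrac1\delta,\qquad h=(\delta\ell)^{1/2},\qquad\hbox{so that}\quad\delta/h=h/\ell .$$
We must show that $|\mu(\nu)-\mu(\nu')|\le Ch^\beta$. Let $S=h\Pi_{\nu^\perp}+h^{-1}\nu\otimes\nu$. The lattice dual to $S\Z^d$ is $S^{-1}\Z^d$. Let $\xi$ minimize $|S^{-1}\xi|$ on $\Z^d\setminus\{0\}$. It is irreducible, and we may take $\xi\cdot\nu\ge0$.

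\medskip
\emph{Case 1: $|S^{-1}\xi|>1$.} By the transference theorem every point of $\R^d$ can be written as $z+p$ with $z\in\Z^d$ and $|Sp|\le C$. Then $|p|\le C/h$ and $|p\cdot\nu|\le Ch$, and also $|p\cdot\nu'|\le Ch+C\delta/h\le Ch$.

If $y\cdot\nu=y'\cdot\nu>C/h$, write $y'-y=z+p$ in this way and let $y''=y+z$. Since $|z\cdot\nu|\le Ch$, \eqref{e.shift} and \eqref{e.tilt} give $|v_\nu(y'')-v_\nu(y)|\le Ch^\beta$. So Lemma \ref{l.osc} applies to $v_\nu$ with $L=C/h$ and $\kappa=Ch^\beta$. It applies to $v_{\nu'}$ for the same reason. With $R=C\ell/h$ and $C$ large, both solutions are within $Ch^\beta$ of their tails at the point $R\nu$. By \eqref{e.tilt} they differ there by at most $C(R\delta)^\beta\le Ch^\beta$.

\medskip
In the remaining cases $|S^{-1}\xi|\le1$. In the notation of Section \ref{s.rat}, with primes for $\nu'$, this implies
$$q\le1/h,\qquad a\le h,\qquad|a\tau-a'\tau'|\le2q\delta\le2h/\ell .$$
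In particular $\theta,\theta'\le\frac12$.

\medskip
\emph{Case 2: $a\le h/\ell$.} Then $q\theta$ and $q\theta'$ are at most $Ch/\ell$, and $\rho(Ch/\ell)\le Ch$. By part (a), $\mu(\nu)$ and $\mu(\nu')$ are within $Ch^\beta$ of the constant $L_\xi$.

\medskip
\emph{Case 3: $h/\ell<a\le h$.} Apply Lemma \ref{l.trace} with $R=Cq\ell$ and $C$ large. Then $\e_\nu+\e_{\nu'}\le Ch^\beta$ and $R\delta\le Ch\le q$. By \eqref{e.t1} and \eqref{e.t3},
$$|\mu(\nu)-\mu(\nu')|\le Ch^\beta+|T_{G_{\nu,\tau}}(g_\nu)-T_{G_{\nu',\tau'}}(g_\nu)| .$$
Moreover $|\tau-\tau'|\le4q\delta/a\le4qh$, so $|G_{\nu,\tau}(N)-G_{\nu',\tau'}(N)|\le Cqh|N|$. By Lemma \ref{l.GG} the last term is at most $Cq^{1-\beta}h\le Ch^\beta$.
\end{proof}

\section{Optimality of the Modulus}\label{s.sharp}

Here $F=-\cP^+$ and $\Lambda>1$. It suffices to prove Theorem \ref{t.sharp} for $d=2$. Indeed a planar solution, extended as a constant in $y_3,\dots,y_d$, is a solution in $\R^d$, and a planar irrational direction remains irrational.

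\subsection{The interaction of two modes}
We begin with a separable solution.

\begin{lem}\label{l.phi}
There are $\lambda>0$ and a smooth, even, $1$-periodic $\phi$ with $\max|\phi|=1$ such that $V(z)=e^{-\lambda z_2}\phi(z_1)$ solves $\cP^+(D^2V)=0$ and $D^2V$ never vanishes. Moreover $\kappa:=-\int_0^1\phi>0$.
\end{lem}
\begin{proof}
A nonzero $2\times2$ matrix with $\cP^+=0$ has eigenvalues $s$ and $-\Lambda s$ for some $s>0$. Its determinant and trace are negative, and $\cP^+$ is smooth near it. The equation for $e^{-z_2}\phi(z_1)$ is
$$\cP^+\begin{pmatrix}\phi''&-\phi'\\-\phi'&\phi\end{pmatrix}=0,\qquad\hbox{that is,}\quad\phi''=f(\phi,\phi'),$$
where $f$ is positively $1$-homogeneous, smooth off the origin and even in its second argument. Solve it with $(\phi,\phi')(0)=(1,0)$. The pair $(\phi,\phi')$ never vanishes, and its angular velocity is $(\phi\phi''-\phi'^2)/(\phi^2+\phi'^2)\le-c$. Hence $\phi'(s_0)=0$ for some $s_0>0$. By uniqueness $\phi$ is even about $0$ and about $s_0$, so it has period $\lambda=2s_0$. Rescale to period $1$ and normalize. The trace condition reads $\phi''+\lambda^2\phi<0$, and integrating it gives $\kappa>0$.
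\end{proof}

Thus $\phi$ has tail $0$ for the Pucci equation, and tail $-\kappa$ for every linear equation with constant coefficients. For $A>0$ and irrational $\e>0$, let $U$ solve
$$\cP^+(D^2U)=0\ \hbox{ in }\R^2_+,\qquad U(x,0)=A\phi(x)+\phi(\e x),$$
and let $J(A,\e)$ be its tail. By rotation and scale invariance, $J(A,\e)$ is the value of $\mu$ for the data $A\phi(y_1)+\phi(y_2)$ in the direction of $(-\e,1)$. For these data $m_{e_2}=\phi$, so Theorem \ref{t.cont}(a) gives
\begin{equation}\label{e.J0}
\lim_{\e\to0}J(A,\e)=0\quad\hbox{for each }A .
\end{equation}

\begin{lem}\label{l.J}
There are $C_*,\e_*>0$ such that $J(A,\e)\le-\kappa/2$ whenever $\e\le\e_*$ and $\e\log A\ge C_*$.
\end{lem}
\begin{proof}
The matrix $b=D\cP^+(D^2V)$ is a smooth periodic function of $z_1$ alone, and $I\le b\le\Lambda I$. Since $\cP^+$ is homogeneous, Lipschitz, and smooth near the values of $D^2V$,
\begin{equation}\label{e.lin}
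\cP^+(AD^2V+N)\le b:N+C|N|^2\quad\hbox{wherever }Ae^{-\lambda z_2}\ge1 .
\end{equation}
Let $\overline b=\int_0^1b/b_{11}$, and let $\zeta$ be a periodic matrix function with $\zeta''=\overline b-b/b_{11}$. Let $w_0$ solve $\overline b:D^2w_0=0$ in $\R^2_+$ with data $\phi$. By Fourier series its derivatives are bounded and $|w_0+\kappa|\le Ce^{-cz_2}$. Put
$$w(z)=w_0(\e z)+\e^2\zeta(z_1):(D^2w_0)(\e z).$$
Then $|D^2w|\le C\e^2$ and
$$b:D^2w=\e^2(b+b_{11}\zeta''):(D^2w_0)(\e z)+O(\e^3)=O(\e^3).$$

Let $H\ge1$ and $C_*=\lambda H^2$. In the strip $0<z_2<H^2/\e$ we have $Ae^{-\lambda z_2}\ge1$, so $\cP^+(D^2(AV+w))\le C\e^3$ there by \eqref{e.lin}. Therefore
$$AV+w+C\e^2+C\e^3z_2(H^2/\e-z_2)+2\e z_2/H^2$$
is a supersolution in the strip. It lies above $U$ on the bottom. It also does on the top, because $U\le AV+1$ and $w_0\ge-1$. By comparison,
$$U-AV\le-\kappa+Ce^{-cH}+C\e H^3+2/H\quad\hbox{on }z_2=H/\e .$$
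Choose $H$ large and then $\e_*$ small, so that the right side is at most $-\kappa/2$. Then $U\le AV-\kappa/2$ for all $z_2\ge H/\e$, and $V\to0$ as $z_2\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{t.sharp}}

\emph{Step 1: the data.} Let $k_0=e_2$, $k_1=e_1$ and $k_{n+1}=N_nk_n+k_{n-1}$, where the integers $N_n\ge2$ will be chosen inductively. Then $|\det(k_n,k_{n+1})|=1$, and $q_n=|k_n|$ satisfies $q_{n+1}\ge2q_n$ for $n\geq 1$. Put $\psi_0=0$ and
$$c_n=m_{k_n}(0;\psi_{n-1}),\qquad r_n(y)=c_n-m_{k_n}(k_n\cdot y;\psi_{n-1}),\qquad\psi_n=\psi_{n-1}+r_n+q_n^{-\beta}\phi(k_n\cdot y).$$
Functions of $k_n\cdot y$ are constant on the boundaries which define $m_{k_n}$. Hence
\begin{equation}\label{e.mn}
m_{k_n}(\cdot\,;\psi_n)=c_n+q_n^{-\beta}\phi .
\end{equation}
Since $F$ is translation invariant, comparison gives $\Lip r_n\le\Lip\psi_{n-1}$. So each $\psi_n$ is Lipschitz and
\begin{equation}\label{e.rn}
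\|r_n\|_\infty\le q_n^{-1}\Lip\psi_{n-1},\qquad[r_n]_\beta\le2q_n^{\beta-1}\Lip\psi_{n-1}.
\end{equation}

\emph{Step 2: reduction to two modes.} Fix $n$ and $\psi_n$, and write $k=k_{n+1}$, $Q=|k|$. We let $N_n\to\infty$, so that $Q\to\infty$; implied constants in this step may depend on $n$. Let $\nu$ be irrational, at angle $\theta\le Q^{-2}$ from $k$, and let $\tau\perp\nu$ be a unit vector. Then $|k\cdot\tau|=Q\sin\theta$ and $|k_n\cdot\tau|=Q^{-1}+O(Q^{-2})$. Thus $|\nu-\hat k_n|=O(Q^{-1})$, and
$$\e(\nu):=\frac{|k\cdot\tau|}{|k_n\cdot\tau|}=(1+o(1))Q^2\theta$$
is irrational. We claim that, uniformly in such $\nu$,
\begin{equation}\label{e.red}
\mu(\nu,\psi_{n+1})=c_n+Q^{-\beta}J\big(A,\e(\nu)\big)+o(Q^{-\beta}),\qquad A:=(Q/q_n)^\beta .
\end{equation}

By \eqref{e.rn} we may replace $\psi_{n+1}$ by $\psi'=\psi_n+Q^{-\beta}\phi(k\cdot y)$. Let
$$\psi''=c_n+q_n^{-\beta}\phi(k_n\cdot y)+Q^{-\beta}\phi(k\cdot y).$$
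Since $\phi$ is even, $\mu(\nu,\psi'')=c_n+Q^{-\beta}J(A,\e(\nu))$. Fix $\gamma\in(\beta,1)$ and let $R$ be a large multiple of $q_n\log Q$. By \eqref{e.m}, with exponent $\gamma$ and $\xi=k_n$, and by \eqref{e.mn},
$$v_\nu(x+R\nu;\psi_n)=c_n+q_n^{-\beta}\phi(k_n\cdot x)+O((R/Q)^\gamma)\quad\hbox{for }x\in\nu^\perp .$$
The restrictions of $\psi'-\psi_n$ and $\psi''$ to $\nu^\perp$ have $C^{0,\gamma}$ seminorm $O(Q^{-\gamma})$. Apply Lemma \ref{l.bar} to $\pm(v_\nu(\cdot;\psi')-v_\nu(\cdot;\psi_n))$ and to $\pm v_\nu(\cdot;\psi'')$. It shows that $v_\nu(x+R\nu;\psi')$ and $v_\nu(x+R\nu;\psi'')$ both equal $\psi''(x)+O((R/Q)^\gamma)$. By comparison their tails differ by $O((R/Q)^\gamma)=o(Q^{-\beta})$. This proves \eqref{e.red}.

\medskip
\emph{Step 3: conclusion.} Choose an irrational $\nu_n$ whose angle $\theta_n$ with $k$ satisfies
$$\frac{2C_*}{\beta Q^2\log Q}\le\theta_n\le\frac{3C_*}{\beta Q^2\log Q}.$$
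Fix $N_n$ so large that $\theta_n\le Q^{-2}$, that Lemma \ref{l.J} applies to $(A,\e(\nu_n))$, that the error in \eqref{e.red} is at most $\kappa Q^{-\beta}/16$, and that
$$[r_{n+1}]_\beta\le2^{-n},\qquad\|\psi_{n+1}-\psi_n\|_\infty\le2^{-n}\kappa q_n^{-\beta}/16 .$$
Then $\psi=\lim\psi_n$ belongs to $C^{0,\beta}$, because $\sum_nq_n^{-\beta}\min\{1,q_nr\}\le Cr^\beta$. Also $\|\psi-\psi_{n+1}\|_\infty\le\kappa Q^{-\beta}/16$. So \eqref{e.red} holds for $\psi$ with error at most $\kappa Q^{-\beta}/8$. Using Lemma \ref{l.J} at $\nu_n$, and \eqref{e.J0} as $\nu\to\hat k$, we find
$$\mu(\nu_n,\psi)\le c_n-\tfrac38\kappa Q^{-\beta},\qquad\mu(\hat k,\psi)\ge c_n-\tfrac18\kappa Q^{-\beta}.$$
Finally $\rho(\theta_n)\le CQ^{-2}$ and $\rho(Q\theta_n)\le CQ^{-1}$, with $C$ independent of $n$. The theorem follows with $\xi_n=k_{n+1}$.\qed

\section{Discontinuity of $\mu$}\label{s.disc}

Fix an irreducible $\xi$. Call $F$ \emph{$\xi$-symmetric} if the functional $T_{G_{\hat\xi,\eta}}$ on $C(\T)$ does not depend on the unit vector $\eta\perp\xi$. The main task is to destroy this symmetry by a small perturbation.

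As in \cite{FK} the perturbation will be monotone. There it raises $G_{\hat\xi,\eta}$ and leaves $G_{\hat\xi,\eta'}$ unchanged for some $\eta'\perp\eta$. In the plane this is impossible, since $G_{\hat\xi,\eta}$ and $G_{\hat\xi,-\eta}$ are reflections of each other. We will instead extract from $T_G$ a quantity which depends on $G$ only near one matrix.

\subsection{Localizing the tail}
In this subsection $G,G'$ are planar operators satisfying (i) and (iii). We use three standard facts, which also apply to the operators $G(N+\cdot)$ with $G(N)=0$.

First, \eqref{e.Nir} and the second order expansion at the boundary of Silvestre and Sirakov \cite{SS} show that the solution of \eqref{e.W} satisfies
\begin{equation}\label{e.C2}
\|W\|_{C^{2,\alpha}(\overline{\R^2_+})}\le C\|g\|_{C^3}.
\end{equation}
Second, $T_G(g)$ is continuous under uniform convergence of $g\in C(\T)$ and locally uniform convergence of $G$. This follows from the stability of viscosity solutions and the uniform rate in Lemma \ref{l.osc}. Third, if $W$ solves \eqref{e.W} with periodic $g$, then by the strong maximum principle and periodicity,
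\begin{equation}\label{e.strict}
\tilde G\ge G\ \hbox{ and }\ \tilde G(D^2W)\not\equiv0\quad\Longrightarrow\quad T_{\tilde G}(g)<T_G(g).
\end{equation}

\begin{lem}\label{l.2s}
Let $m\in C^\infty(\T)$, let $W$ be the solution for $G$ with data $m$, and let $h\in C(\T^2)$. Define $k\in C(\T)$ by $k(x)=T_{G(D^2W(x,0)+\cdot)}(h(x,\cdot))$. Then, as the integer $j\to\infty$,
$$T_G\big(m+j^{-2}h(\cdot,j\,\cdot)\big)=T_G(m+j^{-2}k)+o(j^{-2}).$$
\end{lem}
\begin{proof}
Let $W_j$ and $\tilde W_j$ be the solutions with the data on the left and on the right. Let $x_j\in j^{-1}\Z$ converge to $x$. The functions $Z_j(z)=j^2(W_j-W)((x_j,0)+z/j)$ belong to $\cS$, are bounded by $\|h\|_\infty$, and solve
$$G\big(D^2W((x_j,0)+z/j)+D^2Z_j\big)=0,\qquad Z_j(z_1,0)=h(x_j+z_1/j,z_1).$$
By Lemma \ref{l.bar} and \eqref{e.KS} they are equicontinuous up to the boundary. By \eqref{e.C2} and uniqueness they converge locally uniformly to the solution for $G(D^2W(x,0)+\cdot)$ with data $h(x,\cdot)$. At height $R$ this limit is within $Ce^{-cR}\|h\|_\infty$ of $k(x)$. The same rescaling of $\tilde W_j-W$ converges to the constant $k(x)$. Since the sequence $x_j$ was arbitrary and $\T$ is compact,
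$$\limsup_{j\to\infty}\ j^2\sup_{z_2=R/j}|W_j-\tilde W_j|\le Ce^{-cR}\|h\|_\infty .$$
Apply comparison in $\{z_2>R/j\}$ and let $R\to\infty$.
\end{proof}

\begin{lem}\label{l.loc}
Suppose $T_G=T_{G'}$ on $C(\T)$. Let $W,W'$ be the solutions for $G,G'$ with the same data $m\in C^\infty(\T)$. Then $T_{G(D^2W(x,0)+\cdot)}=T_{G'(D^2W'(x,0)+\cdot)}$ on $C(\T)$ for every $x$.
\end{lem}
\begin{proof}
Otherwise, after exchanging $G$ and $G'$ if necessary, there is $g$ at which the left side exceeds the right by at least $c_1>0$ for all $x$ in a short interval $I$. Let $0\le\zeta\le1$ be a cutoff supported in $I$ and equal to $1$ except within distance $r$ of the endpoints. Take $h(x,s)=\zeta(x)g(s)$, and let $k,k'$ be the functions given by Lemma \ref{l.2s} for $G,G'$. That lemma and $T_G=T_{G'}$ imply
$$T_G(m+j^{-2}k)-T_G(m+j^{-2}k')=o(j^{-2}).$$
Let $U_1$ solve $\cP^-=0$ with data $(k-k')_+$, and let $U_2$ solve $\cP^+=0$ with data $(k'-k)_+$. Then $\cP^-(D^2(U_1-U_2))\ge0$. By comparison, the left side above is at least $j^{-2}$ times the tail of $U_1-U_2$. We reach a contradiction by showing that this tail is positive for small $r$.

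We have $k-k'\ge c_1$ on the middle half of $I$. By the strong maximum principle, the tail of $U_1$ has a positive lower bound independent of $r$. The data of $U_2$ are bounded by $2\|g\|_\infty$, and vanish except within distance $r$ of the set $\Gamma=(\partial I+\Z)\times\{0\}$. Let $o(s)$ be the supremum of $U_2$ on $\{\dist(z,\Gamma)\ge s\}$. For $r\le s\le|I|/10$, the function $U_2$ vanishes on the flat sides of the half-annuli $\{s<\dist(z,\Gamma)<3s\}$. The boundary H\"older estimate and the Harnack inequality for $o(s)-U_2$ give $U_2\le(1-c)o(s)$ on the middle semicircles. By the maximum principle $o(2s)\le(1-c)o(s)$. Iterating, the tail of $U_2$ tends to $0$ with $r$.
\end{proof}

Let $N_G$ be the unique zero of $G$ with entries $N_{11}=0$ and $N_{12}=1$. Let $m_0(x)=-\sin2\pi x$ and let $W$ be the solution with data $m_0$. The nonconstant function $\partial_1W\in\cS$ attains its minimum at the origin, so $\partial_{12}W(0)>0$ by Hopf's lemma. Since $m_0''(0)=0$,
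\begin{equation}\label{e.hopf}
D^2W(0)=c_GN_G\quad\hbox{with }c_G>0 .
\end{equation}
By \eqref{e.C2}, $c_G$ depends continuously on $G$. Define the continuous function
$$\Theta_G(t):=t^{-1}T_{G(N_G+\cdot)}(tm_0),\qquad t>0 .$$
By homogeneity $T_{G(cN_G+\cdot)}(tm_0)=t\,\Theta_G(t/c)$. So Lemma \ref{l.loc} and \eqref{e.hopf} give
\begin{equation}\label{e.Theta}
T_G=T_{G'}\quad\Longrightarrow\quad\Theta_G(t)=\Theta_{G'}(c_Gt/c_{G'})\ \hbox{ for all }t>0 .
\end{equation}
Let $\mathcal H_G(t)$ be the set of values of $N_G+D^2Z$, where $Z$ is the solution which defines $\Theta_G(t)$. It consists of zeros of $G$, and by \eqref{e.C2} it lies within distance $Ct$ of $N_G$. It contains matrices with $N_{11}\ne0$, since $m_0''\not\equiv0$.

\subsection{Perturbing the operator}
Let $H(M,y)\ge0$ be periodic, positively $1$-homogeneous, and smooth for $M\ne0$. We describe its support in $\{|M|=1\}\times\T^d$. Put
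$$F_\e=F+\e H .$$
After multiplication by a constant $1+O(\e)$, which changes no solution, $F_\e$ lies in $\cF_d$ and tends to $F$. By comparison $\Fb_\e\ge\Fb$. Suppose that $\Fb(M)=0$ and $\chi_M\in C^2$, and write
$$u_M(y)=\tfrac12y\cdot My+\chi_M(y),\qquad X_M=D^2u_M .$$
Then for small $\e>0$,
\begin{equation}\label{e.H}
\Fb_\e(M)=0\quad\Longleftrightarrow\quad H(X_M(y),y)=0\ \hbox{ for all }y .
\end{equation}
Indeed, if the right side holds then $\chi_M$ is a corrector for $F_\e$. Conversely, suppose $\Fb_\e(M)=0$. Then $u_M$ is a supersolution for $F_\e$ which differs from a solution by a periodic function. By the strong maximum principle it is itself a solution.

To use \eqref{e.H} we must separate the graphs of different $X_M$. When $d=2$, Nirenberg's theorem and \cite[Theorem 8.1]{CC} give $\|\chi_M\|_{C^{2,\alpha}}\le C(F)|M|$. With \eqref{e.chi} this shows that $X_M(y)$ is jointly continuous in $(M,y)$. A \emph{ray} will mean a set $\{tN:t>0\}$.

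\begin{lem}\label{l.sep}
Let $d=2$ and let $M,M'$ be nonzero zeros of $\Fb$ on different rays. Then for a dense set of $y$ the matrices $X_M(y)$, $X_{M'}(y)$ are nonzero and lie on different rays.
\end{lem}
\begin{proof}
For $\lambda\ge0$ the function $w=u_M-\lambda u_{M'}$ is in $C^2\cap\cS$. So $|D^2w|^2\le-C\det D^2w$, which says that $\partial_1w-i\partial_2w$ is quasiregular. It is not constant, because $D^2w$ has mean $M-\lambda M'\ne0$. A nonconstant quasiregular map is discrete \cite[Section 5.5]{AIM}. Hence $X_M-\lambda X_{M'}$ does not vanish on any open set. In particular $X_M$, and likewise $X_{M'}$, is nonzero, and thus invertible, on an open dense set.

Suppose that $X_M=\lambda(y)X_{M'}$ with $\lambda(y)>0$ on a disc where both are invertible. Locally $f=Du_M\circ(Du_{M'})^{-1}$ is a $C^1$ map whose derivative is a multiple of the identity. Then $f_1=f_1(x_1)$, $f_2=f_2(x_2)$ and $f_1'=f_2'$. So $\lambda$ is locally constant, which we have just excluded.
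\end{proof}

\begin{prop}\label{p.2d}
Let $F\in\cF_2$ be $\xi$-symmetric. There is $H$, independent of $y$ if $F$ is, such that $F_\e$ is not $\xi$-symmetric for any small $\e>0$.
\end{prop}
\begin{proof}
Let $G^\pm=G_{\hat\xi,\pm\eta}$, and let $G_\e^\pm$ be the same operators for $F_\e$. Let $M^\pm$ and $\mathcal H^\pm(t)$ be the images of $N_{G^\pm}$ and $\mathcal H_{G^\pm}(t)$ under the substitutions in \eqref{e.G}. Put $\Theta=\Theta_{G^+}$ and $\gamma_\e=c_{G^+_\e}/c_{G^-_\e}$, with $\gamma_0=c_{G^+}/c_{G^-}$.

Since $\eta\cdot M^\pm\hat\xi=\pm1$, the matrices $M^\pm$ lie on different rays. By Lemma \ref{l.sep} and continuity, there are a closed disc $D$ and compact neighborhoods $U^\pm$ of $M^\pm$ in $\{\Fb=0\}$ such that the two compact sets
$$\big\{X_M(y)/|X_M(y)|:\ y\in D,\ M\in U^\pm\big\}$$
are well defined and disjoint. Choose $t_1>0$ so that $\mathcal H^+(t_1)\subset U^+$ and $\mathcal H^-(t)\subset U^-$ for $t\le2\gamma_0t_1$. If $\Theta$ is constant near $0$, we also require that it be constant on $(0,2t_1]$.

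Pick $M_1\in\mathcal H^+(t_1)$ with $\eta\cdot M_1\eta\ne0$. It is not on the ray of $M^+$. By Lemma \ref{l.sep}, $X_{M_1}(y_1)$ and $X_{M^+}(y_1)$ lie on different rays for some $y_1$ in the interior of $D$. Let $H$ be positive at $(X_{M_1}(y_1)/|X_{M_1}(y_1)|,y_1)$ and supported in a small neighborhood of this point. Then $H(X_M(y),y)\equiv0$ for all $M\in U^-$, and for all zeros $M$ of $\Fb$ close enough to $M^+$. If $F$ does not depend on $y$, then $X_M\equiv M$ and the same is achieved with $H$ independent of $y$.

By \eqref{e.H}, $N_{G_\e^\pm}=N_{G^\pm}$. By \eqref{e.H} and \eqref{e.strict}, there is $t_2\in(0,t_1)$, independent of $\e$, such that
$$\Theta_{G^-_\e}=\Theta_{G^-}\ \hbox{ on }(0,2\gamma_0t_1],\qquad\Theta_{G_\e^+}=\Theta\ \hbox{ on }(0,t_2],\qquad\Theta_{G_\e^+}(t_1)<\Theta(t_1).$$
Suppose that $F_\e$ is $\xi$-symmetric along a sequence $\e\downarrow0$, and let $s_\e=\gamma_\e/\gamma_0\to1$. Applying \eqref{e.Theta} to $F_\e$ and then to $F$,
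$$\Theta_{G_\e^+}(t)=\Theta_{G^-}(\gamma_\e t)=\Theta(s_\e t)\quad\hbox{for }t\le t_1 .$$
At $t=t_1$ this gives $\Theta(s_\e t_1)<\Theta(t_1)$, so $s_\e\ne1$. For $t\le t_2$ it gives $\Theta(s_\e t)=\Theta(t)$. Since $\Theta$ is continuous and $1\neq s_\e\to1$, it is constant on $(0,t_2]$. By the choice of $t_1$ it is then constant on $(0,2t_1]$, which contradicts $\Theta(s_\e t_1)<\Theta(t_1)$.
\end{proof}

For $d\ge3$ we have neither $C^2$ correctors nor unique continuation in general. Near a linear operator the correctors are $C^2$, and a null Lagrangian can replace Lemma \ref{l.sep}.

\begin{prop}\label{p.3d}
Let $d\ge3$. Every linear $F_0\in\cF_d$ has an open neighborhood, independent of $\xi$, with the following property. For each $\xi$-symmetric $F$ in it there is $H$ such that $F_\e$ is not $\xi$-symmetric for any small $\e>0$.
\end{prop}
\begin{proof}
For $F$ near $F_0$, each frozen operator $F(\cdot,y)$ has ellipticity ratio close to $1$ after a linear change of variables. Such operators have interior $C^{2,\alpha}$ estimates; this is the Cordes--Nirenberg theorem, see \cite{WN} for viscosity solutions. By \cite[Theorem 8.1]{CC}, $\|\chi_M\|_{C^{2,\alpha}}\le C(F_0)|M|$. By compactness and uniqueness of correctors, $\Fb(M)$ and $X_M(y)$ are jointly continuous in $(F,M,y)$ near $F_0$.

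Let $(n,\eta,\eta')$ be an orthonormal triple. Under the substitutions in \eqref{e.G}, let $M^+$ be the image of $N_{G_{n,\eta}}$ and let $\mathcal Z$ be the image of $\{G_{n,\eta'}=0\}$. Consider the property
\begin{equation}\label{e.star}
\hbox{for some $y_0$, $X_{M^+}(y_0)$ and $X_M(y_0)$ are linearly independent for all $M\in\mathcal Z\setminus\{0\}$.}
\end{equation}
We check it for $F_0$. Here $M\mapsto X_M$ is linear and $\mathcal Z$ is a plane, with basis $M_1,M_2$. Since $\eta'\otimes\eta'\notin\mathcal Z$, the vectors $M_1n,M_2n$ span the same plane as $n,\eta'$, while $M^+n\in\eta+\R n$. Each $X_Mn$ is $Mn$ plus the gradient of a periodic $C^1$ function. Therefore
$$\int_{\T^d}X_{M_1}n\wedge X_{M_2}n\wedge X_{M^+}n\,dy=M_1n\wedge M_2n\wedge M^+n\ne0 .$$
Any point where the integrand is nonzero satisfies \eqref{e.star}. Property \eqref{e.star} is stable under small changes of $F$ and of the triple, and the set of triples is compact. So it holds for all triples and all $F$ in a neighborhood of $F_0$.

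For such an $F$, assumed $\xi$-symmetric, take $n=\hat\xi$. Let $H$ be positive at $(X_{M^+}(y_0)/|X_{M^+}(y_0)|,y_0)$ and supported near this point. By \eqref{e.H}, $\Fb_\e$ vanishes on $\mathcal Z$, so $T_{G_{n,\eta'}}$ is unchanged. Also $\Fb_\e(M^+)>0$, so $T_{G_{n,\eta}}(m_0)$ strictly decreases, by \eqref{e.hopf} and \eqref{e.strict}.
\end{proof}

\subsection{Proof of Theorem \ref{t.disc}}
For $d\ge3$ let $\mathcal U$ be the union of the neighborhoods in Proposition \ref{p.3d}. In all cases $C(\T^d)\times\mathcal U$ is a Baire space. Let $E_\xi$ be the set of pairs $(\psi,F)$ in it for which $L_\xi$ is not constant.

The quantities $\mu$ and $L_\xi$ are $1$-Lipschitz functions of $\psi$ in the supremum norm. Hence the convergence in Theorem \ref{t.cont}(a) extends to continuous $\psi$. An arc \eqref{e.nu} contains only countably many rational directions, so $\mu$ has no limit at $\hat\xi$ when $(\psi,F)\in E_\xi$. It remains to show that each $E_\xi$ is open and dense.

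By the stability of viscosity solutions and the uniform rate in Lemma \ref{l.osc}, both $\Fb$ and $m_\xi\in C(\T)$ depend continuously on $(\psi,F)$. So does $L_\xi(\eta)$, and thus $E_\xi$ is open.

For density, start from any $(\psi,F)$. By Propositions \ref{p.2d} and \ref{p.3d} we may assume, after an arbitrarily small change, that $F$ is not $\xi$-symmetric. Then $T_G(g)\ne T_{G'}(g)$ for some $g\in C(\T)$, $G=G_{\hat\xi,\eta}$ and $G'=G_{\hat\xi,\eta'}$. If $T_G(m_\xi)\ne T_{G'}(m_\xi)$ we are done. Otherwise replace $\psi$ by $\psi+\e g(j\xi\cdot y)$, which replaces $m_\xi$ by $m_\xi+\e g(j\,\cdot)$. Apply Lemma \ref{l.2s} with $m=0$ and $h(x,s)=m_\xi(x)+\e g(s)$. By homogeneity,
$$\lim_{j\to\infty}T_G\big(m_\xi+\e g(j\,\cdot)\big)=T_G(m_\xi)+\e T_G(g),$$
and the same holds for $G'$. The two limits differ for every $\e>0$, so the new pair lies in $E_\xi$ for large $j$.\qed

\end{document}
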